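\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\CM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Counterexamples to the Ramanujan--Petersson Bound]{Counterexamples to the Ramanujan--Petersson Bound in Every Non-Integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ramanujan--Petersson bound for general multiplier systems is false in every non-integral weight. In each half-integral weight $k\ge \frac52$ we construct noncongruence cusp forms whose coefficients exceed $n^{k/2-1/4-\epsilon}$ at infinitely many squarefree $n$.
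\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of finite index in $\SL_2(\BZ)$ and let $k>0$ be real. By a cusp form of weight $k$ for $\Gamma$ we mean a holomorphic function $f$ of $z=x+iy\in\BH$ such that $y^{k/2}f(z)$ is bounded and
$$
f(\gamma z)=\upsilon(\gamma)(cz+d)^kf(z)\quad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma .
$$
The power is the principal one, and the multiplier system $\upsilon$ has modulus one. With $e(z)=e^{2\pi iz}$ we write
$$
f(z)=\sum_{n>0}a(n)e(nz),\qquad \lambda(n)=a(n)n^{-\frac{k-1}{2}},
$$
where $n$ runs through an arithmetic progression of real numbers. Parseval's identity gives
\begin{equation}\label{eq:ms}
\sum_{n\le X}|\lambda(n)|^2\ll X,
\end{equation}
and the Ramanujan--Petersson bound is the assertion that
\begin{equation}\label{eq:RP}
\lambda(n)\ll_{f,\epsilon}n^{\epsilon}\quad\text{for every }\epsilon>0.
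\end{equation}

Deligne \cite{Del} proved \eqref{eq:RP} for congruence subgroups, trivial multiplier and integral $k\ge2$. In half-integral weight one takes $\Gamma\subseteq\Gamma_0(4)$ and the \emph{theta multiplier}, which is the multiplier system of $\theta^{2k}$ for $\theta(z)=\sum_{m\in\BZ}e(m^2z)$. The unary theta series of weights $\frac12$ and $\frac32$ violate \eqref{eq:RP} on a square class. On congruence subgroups these are expected to be the only exceptions, so that \eqref{eq:RP} should hold whenever $k\ge\frac52$ or $n$ is squarefree. For $k\ge\frac52$, estimates for Kloosterman sums give the exponent $\frac14+\epsilon$. For squarefree $n$, Iwaniec \cite{Iw87} lowered this to $\frac3{14}+\epsilon$, and Conrey and Iwaniec \cite{CI} obtained $\frac16+\epsilon$ in level $4$.

Much less is known for other groups. The method of Rankin \cite{Ran} and Selberg \cite{Sel} gives the exponent $\frac3{10}$ for any subgroup of finite index, and Good \cite{Good} reached $\frac13+\epsilon$ for cofinite Fuchsian groups. It is an old question whether \eqref{eq:RP} needs the congruence hypothesis at all. See \cite{Sel} for the background in real weight, and \cite{Rez,Ary} for more recent statements of the problem in integral weight. In this paper we answer it in every non-integral weight. In half-integral weight, no exponent below $\frac14$ is valid for all subgroups of finite index, even for squarefree $n$. In particular, Iwaniec's theorem does not extend to noncongruence subgroups.

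\begin{thm}\label{thm:half}
Let $k\ge\frac52$ be half an odd integer and let $\epsilon>0$. There are a subgroup $\Gamma\subseteq\Gamma_0(4)$ of finite index containing $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$, a cusp form $f$ of weight $k$ for $\Gamma$ with the theta multiplier, and an integer $t\ge1$ with the following properties:
\begin{enumerate}[(i)]
\item $|\lambda(n)|>n^{\frac14-\epsilon}$ for infinitely many squarefree integers $n$;
\item for all sufficiently large $X$,
$$
\sum_{\substack{m\ge 0,\ tm^2+1\le X\\ tm^2+1\text{ squarefree}}}|\lambda(tm^2+1)|\ge X^{\frac34-\epsilon};
$$
\item $f$ is orthogonal to all cusp forms of weight $k$ with the theta multiplier on congruence subgroups.
\end{enumerate}
\end{thm}

Let $\|k\|$ be the distance from $k$ to the nearest integer, and let $\Omega$ denote the negation of $o$. We write $\eta$ for Dedekind's function and $E_4$ for the normalised Eisenstein series of weight $4$. The next theorem covers all non-integral weights and includes explicit examples on the full modular group.

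\begin{thm}\label{thm:real}
Let $k>0$ be non-integral and let $\epsilon>0$. There is a cusp form of weight $k$ for some $\Gamma_1(N)$ and some multiplier system such that
$$
\lambda(n)=\Omega\bigl(n^{\frac{\|k\|}{2}-\epsilon}\bigr).
$$
If $k$ is rational, the multiplier system can be chosen to take finitely many values. One may take $\epsilon=0$ and $f=\eta^{2k}$ if $k<2$, and $\epsilon=0$ and $f=E_4\eta^{2k-8}$ if $\frac92<k<5$.
\end{thm}

For instance, the coefficients $a(n)$ of $E_4\eta^{3/2}$ are $\Omega(n^2)$, whereas \eqref{eq:RP} predicts $O(n^{15/8+\epsilon})$. The large coefficients are caused by small eigenvalues of the Laplacian, and any failure of Selberg's bound $\frac3{16}$ produces them.

\begin{thm}\label{thm:eig}
Let $\Gamma\subseteq\SL_2(\BZ)$ have finite index, and suppose that the Laplacian on $L^2(\Gamma\backslash\BH)$ has an eigenvalue $s(1-s)$ with $\frac34<s<1$. Let $k\ge\frac52$ be half an odd integer. Then for some multiple $N$ of $4$ there is a cusp form of weight $k$ for $\Gamma\cap\Gamma_1(N)$ with the theta multiplier such that $\lambda(n)=\Omega(n^{s-\frac34})$.
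\end{thm}

\begin{rem}
The exponent $\frac34$ in Theorem \ref{thm:half} is optimal, by \eqref{eq:ms} and the Cauchy--Schwarz inequality. H\"older's inequality gives $\sum_{n\le X}|\lambda(n)|^p\gg X^{\frac12+\frac p4-p\epsilon}$, so \eqref{eq:ms} has no general analogue for any moment $p>2$. We do not decide \eqref{eq:RP} in integral weight. There our argument would require an eigenvalue below $\frac3{16}$ in weight $\pm\frac12$, which \eqref{eq:form} below excludes.
\end{rem}

The closest earlier work is that of Selberg \cite{Sel}. He used characters close to the trivial one to give counterexamples for general subgroups of finite index, in particular to his eigenvalue bound. We use this device, as well as his Poincar\'e series. Nor is it new to detect the coefficients at values of a quadratic polynomial by means of a theta series: see Shimura \cite{Sh75} and Sarnak \cite{Sa84}, and \cite{Blo,TT,KLW} for congruence forms, where the eigenvalue $\frac3{16}$ can produce a main term. Our proofs add two ingredients. An average over the dilates of the theta series shows that, in every weight $k>2$ under consideration, the small eigenvalue really contributes to some holomorphic cusp form. A spectral gap that is uniform over congruence covers then allows us to run Estermann's squarefree sieve \cite{Est} with the coefficients as weights.

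\section{Notation and Preliminaries}

A function $u$ on $\BH$ has weight $r\in\mathbb R$ and multiplier $\chi$ on $\Gamma$ if
$$
(u|_r\gamma)(z):=e^{-ir\arg(cz+d)}u(\gamma z)=\chi(\gamma)u(z)\quad\text{for all }\gamma\in\Gamma,
$$
where $|\chi|=1$. Thus $y^{k/2}f$ has weight $k$. Weights add under multiplication and change sign under complex conjugation. Let $V_\Gamma$ be the volume of $\Gamma\backslash\BH$. The inner product
$$
\langle u,v\rangle=\frac1{V_\Gamma}\int_{\Gamma\backslash\BH}u\overline v\,\frac{dx\,dy}{y^2}
$$
does not change when $\Gamma$ is replaced by a subgroup of finite index. It defines a Hilbert space $L^2(\Gamma,r,\chi)$.

Let $\Gamma_\infty$ be the stabiliser of $\infty$. We call $h\in\mathbb R$ admissible if $e(hx)$ has weight $r$ and multiplier $\chi$ on $\Gamma_\infty$, and we write $u=\sum_hu_h(y)e(hx)$ with $h$ admissible. For every $z$, the number of $\gamma\in\Gamma_\infty\backslash\Gamma$ with $\Im\gamma z\ge Y$ is $O(1+1/Y)$ with an absolute constant, as this holds for $\SL_2(\BZ)$ by \cite[Lemma 2.10]{IwSp}. Hence
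\begin{equation}\label{eq:strip}
\int_Y^{2Y}\sum_h|u_h(y)|^2\,\frac{dy}{y}\ll(1+Y)V_\Gamma\|u\|^2,
\end{equation}
again with an absolute constant. The same count shows that, for admissible $h\ne0$ and $\Re w>1$, the Poincar\'e series
\begin{equation}\label{eq:poinc}
P_{h,w}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\chi(\gamma)}\,\bigl(y^we(hx)e^{-2\pi|h|y}\bigr)\big|_r\gamma
\end{equation}
converges absolutely to a bounded function. Unfolding gives, with a constant $c_\Gamma>0$,
\begin{equation}\label{eq:mellin}
\CM_h(u,w):=\int_0^\infty u_h(y)e^{-2\pi|h|y}y^{w-2}\,dy=c_\Gamma\langle u,P_{h,\overline w}\rangle .
\end{equation}

We use the raising operator, the lowering operator and the Laplacian
$$
R_r=iy\partial_x+y\partial_y+\tfrac r2,\qquad \Lambda_r=iy\partial_x-y\partial_y+\tfrac r2,\qquad L_r=-y^2(\partial_x^2+\partial_y^2)+iry\partial_x .
$$
The first two change the weight by $2$ and $-2$ and preserve the multiplier. The formal adjoint of $\Lambda_r$ is $R_{r-2}$, and $\Lambda_ru=0$ if and only if $y^{-r/2}u$ is holomorphic. We need the following results from \cite{Roe} and \cite{Sel}.

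\begin{thm}[Roelcke, Selberg]\label{thm:spec}
\begin{enumerate}[(i)]
\item The operator $L_r$ is essentially self-adjoint on the smooth elements of $L^2(\Gamma,r,\chi)$ with compact support modulo $\Gamma$. Its closure is therefore defined on all $u\in L^2$ with $L_ru\in L^2$. Its spectrum below $\frac14$ consists of isolated eigenvalues of finite multiplicity.
\item If $\Gamma$ is a congruence subgroup, then $L_0\ge\frac3{16}$ on the orthogonal complement of the constants in $L^2(\Gamma,0,1)$.
\end{enumerate}
\end{thm}

Since $L_r=R_{r-2}\Lambda_r+\frac r2(1-\frac r2)$, we have
\begin{equation}\label{eq:form}
\langle L_ru,u\rangle=\|\Lambda_ru\|^2+\tfrac r2\left(1-\tfrac r2\right)\|u\|^2 .
\end{equation}
From now on $|r|<\frac12$. By \eqref{eq:form} and complex conjugation, $L_r\ge0$.

We call $\phi\ne0$ in $L^2(\Gamma,r,\chi)$ an eigenfunction with parameter $s\in(\frac34,1)$ if $L_r\phi=s(1-s)\phi$. For $h\ne0$, separation of variables and \eqref{eq:strip} show that $\phi_h(y)$ is a multiple of the Whittaker function $W_{\sgn(h)r/2,\,s-1/2}(4\pi|h|y)$. This function decays exponentially at infinity, and
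$$
W_{\pm r/2,\,s-1/2}(v)\sim\frac{\Gamma(2s-1)}{\Gamma(s\mp r/2)}v^{1-s}\qquad(v\to0).
$$
Consequently, whenever $h\neq0$ and $\phi_h\not\equiv0$, there is a constant $C_h(\phi)\ne0$ with
\begin{equation}\label{eq:whit}
\phi_h(y)\sim C_h(\phi)y^{1-s}\quad(y\to0),\qquad \phi_h(y)\ll y^{1-s}\quad(y>0).
\end{equation}
Such an $h$ always exists. Otherwise $\phi=c_1y^s+c_2y^{1-s}$ would tend to zero uniformly as $y\to0$. This is impossible, because $|\phi|$ is invariant and every orbit approaches the real line.

The following continuation is Selberg's \cite{Sel}. We include the proof because we need the dependence on $\Gamma$.

\begin{lem}\label{lem:cont}
Let $h\ne0$ be admissible and let the spectral measure of $u\in L^2(\Gamma,r,\chi)$ have support $\Sigma$. Then $\CM_h(u,w)$ extends holomorphically to all $w$ with $\Re w>\frac12$ and $w(1-w)\notin\Sigma$. If moreover $\Re w\le2$, then
$$
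\CM_h(u,w)\ll_h\frac{|w|\,V_\Gamma^{1/2}\|u\|}{\operatorname{dist}(w(1-w),\Sigma)} .
$$
\end{lem}

\begin{proof}
For $\Re w>1$, termwise differentiation in \eqref{eq:poinc} gives
$$
(L_r-w(1-w))P_{h,w}=4\pi|h|\left(w-\sgn(h)\tfrac r2\right)P_{h,w+1}.
$$
In particular $P_{h,w}$ lies in the domain of $L_r$. Since $w(1-w)\notin[0,\infty)$, it follows from \eqref{eq:mellin} that
$$
\CM_h(u,w)=4\pi|h|\left(w-\sgn(h)\tfrac r2\right)\CM_h\bigl((L_r-w(1-w))^{-1}u,\,w+1\bigr).
$$
By \eqref{eq:strip}, the functional $\CM_h(\,\cdot\,,w+1)$ is holomorphic in $\Re w>\frac12$ and has norm $O_h(V_\Gamma^{1/2})$ for $\frac12<\Re w\le2$. The spectral theorem gives both claims.
\end{proof}

It remains to introduce the theta series. Let $\nu\in\{0,1\}$ and $\kappa=\nu+\frac12$, let $t>0$ be rational and let $\psi$ be a periodic function on $\BZ$. Then
$$
\vartheta(z)=\sum_{m\in\BZ}\psi(m)m^\nu e(tm^2z)
$$
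is a modular form of weight $\kappa$ on a congruence subgroup. The forms $\eta$ and $\eta^3$ are examples, by the identities of Euler and Jacobi. If $t$ is an integer and $\psi$ has period $Q$, then $\vartheta$ has the theta multiplier on $\Gamma_1(4tQ^2)$; see \cite[Proposition 2.1]{Sh73}. Raising $j$ times, we obtain a function of weight $\kappa+2j$ and of moderate growth at the cusps,
\begin{equation}\label{eq:Theta}
\Theta=R_{\kappa+2j-2}\cdots R_\kappa\bigl(y^{\frac\kappa2}\vartheta\bigr)=y^{\frac\kappa2}\sum_{m\in\BZ}\psi(m)m^\nu H_j(4\pi tm^2y)e(tm^2z).
\end{equation}
Here $H_0=1$ and $H_{i+1}(v)=(\kappa+i-v)H_i(v)+vH_i'(v)$. Integration by parts in this recursion yields
\begin{equation}\label{eq:lag}
\int_0^\infty H_j(v)e^{-v}v^{b}\,\frac{dv}v=\Gamma(b)\prod_{i=0}^{j-1}(\kappa+i-b)\qquad(b>0).
\end{equation}
For integral $t$, Parseval's identity gives $\int_0^1|\Theta(x+iy)|^2dx\ll_{t,j}\max|\psi|^2$ for $y\le1$. As $y\to0$ these closed horocycles equidistribute with respect to compactly supported continuous test functions \cite{Sa81}. Cutting off $|\Theta|^2$ in the cusps and using monotone convergence, we get
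\begin{equation}\label{eq:Thetanorm}
\|\Theta\|\ll_{t,j}\max|\psi|,
\end{equation}
uniformly in the period of $\psi$.

\section{Proof of the Theorems}

Every non-integral $k>0$ can be written uniquely as
$$
k=\kappa+2j+r,\qquad \kappa\in\{\tfrac12,\tfrac32\},\quad j\in\BZ_{\ge0},\quad |r|<\tfrac12 .
$$
We keep this notation throughout, and note that $\|k\|=\frac12-|r|$. We first reduce the problem to the non-vanishing of an inner product.

\begin{prop}\label{prop:crit}
Let $f$ be a cusp form of weight $k$ for a group $\Gamma$ on which $\vartheta$ is modular, and put $F=y^{k/2}f\overline\Theta$. If $\langle F,\phi\rangle\ne0$ for an eigenfunction $\phi$ with parameter $s\in(\frac34,1)$ and with the weight and multiplier of $F$, then $\lambda(n)=\Omega(n^{s-\frac34})$.
\end{prop}

\begin{proof}
The function $F$ is bounded and has weight $r$. Its projection $\Phi$ to the eigenspace of $s(1-s)$ is non-zero, so we may choose $h\ne0$ with $\Phi_h\not\equiv0$. Setting $a(n)=0$ when $n$ does not occur in the expansion of $f$, we have
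\begin{equation}\label{eq:Fh}
F_h(y)=y^{\frac{k+\kappa}2}\sum_{m\in\BZ}\overline{\psi(m)}m^\nu a(tm^2+h)H_j(4\pi tm^2y)e^{-2\pi(2tm^2+h)y}.
\end{equation}
Suppose that $a(n)=o(n^B)$ with $B=\frac{k-1}2+s-\frac34$. As $B>-\frac12$, it follows that
$$
F_h(y)=o\bigl(y^{\frac{k+\kappa}2-B-\frac{\nu+1}2}\bigr)=o(y^{1-s})\qquad(y\to0).
$$
By \eqref{eq:whit}, the integral defining $\CM_h(F-\Phi,w)$ then converges for $\Re w>s$, and
$$
\lim_{w\downarrow s}(w-s)\CM_h(F-\Phi,w)=-C_h(\Phi)\ne0 .
$$
But $s(1-s)$ is isolated in the spectrum, so Lemma \ref{lem:cont} shows that $\CM_h(F-\Phi,w)$ is holomorphic at $w=s$. This is a contradiction.
\end{proof}

This already gives the explicit examples in Theorem \ref{thm:real}. The cases $k=\frac12$ and $k=\frac32$ are visible from the series for $\eta$ and $\eta^3$, so let $r\ne0$. Take $\phi=y^{r/2}\eta^{2r}$ if $r>0$, and the complex conjugate of $y^{|r|/2}\eta^{2|r|}$ if $r<0$. This is an eigenfunction with parameter $s=1-\frac{|r|}2$, so that $s-\frac34=\frac{\|k\|}2$.

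For $k<2$ we have $j=0$, and we take $f=\eta^{2k}$ and $\vartheta=\eta^{2\kappa}$. Then $F\overline\phi=(y|\eta|^4)^{\max(k,\kappa)}$ is positive, and Proposition \ref{prop:crit} applies.

For $\frac92<k<5$ we have $\kappa=\frac12$, $j=2$ and $r>0$. We take $\vartheta=\eta$ and $f=E_4\eta^\rho$, where $\rho=1+2r=2k-8$. Let $E_2^*=E_2-\frac3{\pi y}$. The identities $\eta'=\frac{\pi i}{12}E_2\eta$ and $E_2'=\frac{\pi i}6(E_2^2-E_4)$ give
$$
R_{\rho/2+2}R_{\rho/2}\bigl(y^{\frac\rho4}\eta^\rho\bigr)=\frac{\pi^2\rho}{36}\,y^{2+\frac\rho4}\eta^\rho\bigl((\rho+2)E_2^{*2}-2E_4\bigr).
$$
The same formula with $1$ in place of $\rho$ computes $\Theta$, and hence
$$
\Theta\phi=\frac3{\rho(\rho+2)}R_{\rho/2+2}R_{\rho/2}\bigl(y^{\frac\rho4}\eta^\rho\bigr)-\frac{\pi^2(\rho-1)}{18(\rho+2)}\,y^{\frac k2}f .
$$
The first term is orthogonal to $y^{k/2}f$, because $\Lambda_k(y^{k/2}f)=0$. Thus $\langle F,\phi\rangle=\langle y^{k/2}f,\Theta\phi\rangle\ne0$, and Proposition \ref{prop:crit} applies again.

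\medskip

In general we obtain the non-vanishing by varying $t$. Let $\psi_0=1$ if $\nu=0$, and let $\psi_0$ be the non-trivial character modulo $4$ if $\nu=1$. For an integer $t\ge1$ let $\Theta_t$ be the function \eqref{eq:Theta} with $\psi=\psi_0$. It has the theta multiplier on $\Gamma_1(64t)$.

\begin{prop}\label{prop:nonvan}
Let $k>2$ and let $\phi\in L^2(\Gamma,r,\chi)$ be an eigenfunction with parameter $\frac34<s<1-\frac{|r|}2$. Then there are a positive multiple $t$ of $22$ and a cusp form $f$ of weight $k$ for $\Gamma\cap\Gamma_1(64t)$, with the multiplier of $\Theta_t\phi$, such that $\langle y^{k/2}f\overline{\Theta_t},\phi\rangle\ne0$.
\end{prop}

\begin{proof}
Fix $h\ne0$ with $\phi_h\not\equiv0$, and let $t\ge2|h|$. Define $f$ by $y^{k/2}f=P_{t+h,k/2}$, where the series \eqref{eq:poinc} is formed on $\Gamma\cap\Gamma_1(64t)$ with the weight $k$ and the multiplier of $\Theta_t\phi$. As $k>2$ and $t+h>0$, this is a holomorphic cusp form. We unfold $\langle\Theta_t\phi,y^{k/2}f\rangle$. The unfolded integral converges absolutely, by the Cauchy--Schwarz inequality and \eqref{eq:strip} for $\Theta_t$ and $\phi$. Up to a positive factor the result is $\sum_{m\in\BZ}J_m(t)$, where $\sigma=\frac{k+\kappa}2-1>0$ and
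$$
J_m(t)=\psi_0(m)m^\nu\int_0^\infty y^{\sigma}H_j(4\pi tm^2y)e^{-2\pi(tm^2+t+h)y}\phi_{h+t(1-m^2)}(y)\,\frac{dy}y .
$$

We first consider $m=\pm1$. Substitute $v=4\pi ty$ and put $b=\sigma+1-s=\kappa+j+\frac r2-s$. By \eqref{eq:whit}, dominated convergence and \eqref{eq:lag},
$$
\lim_{t\to\infty}(4\pi t)^{b}J_{\pm1}(t)=C_h(\phi)\Gamma(b)\prod_{i=1}^{j}\left(s-\frac r2-i\right).
$$
This is non-zero because $0<s-\frac r2<1$. Letting $t$ run over the multiples of $22$ in $[T,2T]$, we obtain for large $T$
\begin{equation}\label{eq:diag}
\sum_t|J_1(t)+J_{-1}(t)|\gg T^{s-\sigma}.
\end{equation}

Next consider those $m\ne\pm1$ with $M\le1+|m|<2M$, where $M\ge 1$ is a power of two. For these,
$$
H_j(4\pi tm^2y)e^{-2\pi(tm^2+t+h)y}\ll e^{-TM^2y}.
$$
Fix $0<\epsilon'<\min(k-2,\frac14)$. There are $O(TM)$ pairs $(t,m)$. The integer $t(1-m^2)$ is non-zero, so by the divisor bound it takes each value $O((TM)^{2\epsilon'})$ times. The Cauchy--Schwarz inequality and \eqref{eq:strip} therefore give
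\begin{align*}
\sum_{t,m}|J_m(t)|&\ll M^\nu(TM)^{\frac12+\epsilon'}\int_0^\infty y^\sigma e^{-TM^2y}\Bigl(\sum_n|\phi_n(y)|^2\Bigr)^{\frac12}\frac{dy}y\\
&\ll M^\nu(TM)^{\frac12+\epsilon'}(TM^2)^{-\sigma}=T^{\frac12+\epsilon'-\sigma}M^{2-k+\epsilon'}.
\end{align*}
Here \eqref{eq:strip} is applied on the fixed group $\Gamma$, so the constants do not depend on $T$. The sum over $M$ converges, and the total is $o(T^{s-\sigma})$. Comparing with \eqref{eq:diag}, we find that $\sum_mJ_m(t)\ne0$ for some $t$.
\end{proof}

Theorem \ref{thm:eig} is the case $r=0$, $\chi=1$ of Propositions \ref{prop:crit} and \ref{prop:nonvan}.

\medskip

To finish the proof of Theorem \ref{thm:real} we need eigenfunctions with parameter just below $1-\frac{|r|}2$. The curve $X_0(11)$ has genus one, so the periods of the weight two form $g(z)=\eta(z)^2\eta(11z)^2=\sum_{n\ge1}c(n)e(nz)$ form a lattice. Hence there is an $\omega\in\mathbb C^\times$ such that the harmonic function
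$$
A(z)=\Re\Bigl(\omega\sum_{n\ge1}\frac{c(n)}ne(nz)\Bigr)
$$
satisfies $A(\gamma z)=A(z)+\ell(\gamma)$ with a surjective homomorphism $\ell:\Gamma_0(11)\to\BZ$. Since $g$ is a cusp form, $\ell$ vanishes on parabolic elements and $y|\nabla A|=2\pi|\omega|y|g|$ is bounded. For a small rational $\alpha>0$ put
$$
\chi_\alpha(\gamma)=e(\alpha\ell(\gamma)),\qquad\beta=2\pi\alpha\sup_{\BH}y|\nabla A| .
$$

Let $0\le r<\frac12$. The function $u=e(\alpha A)y^{r/2}\eta^{2r}$ has weight $r$ on $\Gamma_0(11)$, lies in the domain of $L_r$, and satisfies $|\Lambda_ru|\le\beta|u|$. By \eqref{eq:form}, the bottom of the spectrum for the multiplier of $u$ lies between $\frac r2(1-\frac r2)$ and $\frac r2(1-\frac r2)+\beta^2$. For small $\alpha$ it is less than $\frac3{16}$, and by Theorem \ref{thm:spec} it is attained by an eigenfunction $\phi$.

We claim that the eigenvalue is strictly larger than $\frac r2(1-\frac r2)$. Otherwise $\Lambda_r\phi=0$, so that $y^{-r/2}\phi$ is holomorphic. By square-integrability it has no negative exponents at the cusps. The quotient $G=y^{-r/2}\phi/\eta^{2r}$ is then holomorphic on $\BH$ and satisfies $G(\gamma z)=\chi_\alpha(\gamma)G(z)$. As $\chi_\alpha$ is trivial on parabolic elements, $G$ has integral order in the local parameter at each cusp. The cusp widths are $1$ and $11$, so this order is at least $-\frac{11r}{12}>-1$, and hence non-negative. By the maximum principle $G$ is constant. This contradicts $\chi_\alpha\ne1$.

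Thus the parameter of $\phi$ satisfies $s<1-\frac r2$, and it tends to $1-\frac r2$ as $\alpha\to0$. Complex conjugation gives the same for negative $r$, with $|r|$ in place of $r$. For $k>2$, Propositions \ref{prop:crit} and \ref{prop:nonvan} now yield a cusp form for $\Gamma_0(11)\cap\Gamma_1(64t)=\Gamma_1(64t)$ with $\lambda(n)=\Omega(n^{s-3/4})$. For small $\alpha$ we have $s-\frac34>\frac{\|k\|}2-\epsilon$. If $k$ is rational, then so is $r$, and all the multipliers involved take finitely many values. This proves Theorem \ref{thm:real}.

\medskip

We turn to Theorem \ref{thm:half}, where $r=0$. We may assume that $\epsilon<\frac14$. Take $\alpha$ so small that $\beta\le\frac1{20}$ and that the parameter of $\phi\in L^2(\Gamma_0(11),0,\chi_\alpha)$ satisfies
$$
\delta:=1-s<\min\left(\epsilon,\tfrac1{128}\right).
$$
We need two further properties of $\phi$.

The first is a uniform spectral gap. Let $\Gamma'\subseteq\Gamma_0(11)$ be a congruence subgroup. Every $u\in L^2(\Gamma',0,\chi_\alpha)$ can be written as $e(\alpha A)v$ with $v$ invariant under $\Gamma'$. If $u$ has finite energy and $v$ is orthogonal to the constants, Theorem \ref{thm:spec} gives
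$$
\|y\nabla u\|\ge\|y\nabla v\|-\beta\|v\|\ge\Bigl(\frac{\sqrt3}4-\beta\Bigr)\|u\|\ge\frac{\|u\|}{\sqrt8}.
$$
These $u$ form a subspace of codimension one, and $\phi$ has eigenvalue less than $\frac18$. The min-max principle therefore shows that
\begin{equation}\label{eq:gap}
L_0\ge\tfrac18\quad\text{on the orthogonal complement of $\phi$ in }L^2(\Gamma',0,\chi_\alpha).
\end{equation}

The second is that $\phi_1\not\equiv0$ when $\alpha$ is small. As $A$ is harmonic, $L_0e(\alpha A)=4\pi^2\alpha^2y^2|\nabla A|^2e(\alpha A)$ has norm at most $\beta^2$. By \eqref{eq:gap}, the component of $e(\alpha A)$ orthogonal to $\phi$ has norm at most $8\beta^2$. We may thus normalise $\phi$ so that $\|\phi-e(\alpha A)\|\ll\alpha^2$. Since $c(1)=1$, it follows from \eqref{eq:strip} that
$$
\int_1^2\phi_1(y)\,\frac{dy}y=\pi i\alpha\omega\int_1^2e^{-2\pi y}\,\frac{dy}y+O(\alpha^2),
$$
which is non-zero for small $\alpha$.

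Fix such an $\alpha$, take $t$ and $f$ from Proposition \ref{prop:nonvan}, and put $N=64t$. All implied constants may now depend on these data. The multiplier of $f$ on $\Gamma_1(N)$ is $\chi_\alpha$ times the theta multiplier. So $f$ has the theta multiplier on
$$
\Gamma=\Gamma_1(N)\cap\ker\chi_\alpha,
$$
which has finite index and contains $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. The character $\chi_\alpha$ is non-trivial on every congruence subgroup of $\Gamma_0(11)$, for otherwise the constants would contradict \eqref{eq:gap}. If $f'$ is a congruence cusp form as in (iii), then $y^kf\overline{f'}$ transforms by $\chi_\alpha$ under some congruence subgroup, and so its mean is zero. This proves (iii).

Next we restrict the theta series to residue classes. Let $\psi$ have period $Q$ with $(Q,N)=1$. Let $\Theta^\psi$ be the function \eqref{eq:Theta} attached to $\psi_0\psi$, and put $F^\psi=y^{k/2}f\overline{\Theta^\psi}$. Then $F^\psi\in L^2(\Gamma_1(NQ^2),0,\chi_\alpha)$, and $\|F^\psi\|\ll\max|\psi|$ by \eqref{eq:Thetanorm}. We claim that for real $\psi$ with mean value $\mathbf E\psi$,
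\begin{equation}\label{eq:mean}
\langle F^\psi,\phi\rangle=\mathbf E\psi\cdot\langle F^1,\phi\rangle .
\end{equation}
By finite Fourier expansion it suffices to show that $\langle F^\psi,\phi\rangle=0$ for $\psi(m)=e(qm/Q)$ with $Q>1$ and $(qN,Q)=1$. In this case $\psi_0\psi$ is a linear combination of the functions $e(m\xi)$ with $\xi=\frac qQ+\frac{q'}4$ and $q'\in\BZ$. Poisson summation gives
$$
\sum_{m\in\BZ}m^\nu e(tm^2z+m\xi)=c_{t,\nu}\,z^{-\kappa}\sum_{n\in\BZ}(n-\xi)^\nu e\Bigl(-\frac{(n-\xi)^2}{4tz}\Bigr).
$$
For $\gamma=\bigl(\begin{smallmatrix}1&0\\NQ&1\end{smallmatrix}\bigr)\in\Gamma_1(N)$ we have $1/\gamma z=1/z+NQ$ and $(\gamma z)^{-\kappa}=z^{-\kappa}(NQz+1)^\kappa$. Moreover
$$
\frac{NQ(n-\xi)^2}{4t}=\frac{(4Qn-4q-q'Q)^2}{Q}\equiv\frac{16q^2}Q\pmod 1 .
$$
Hence $\Theta^\psi|_k\gamma=e(-16q^2/Q)\Theta^\psi$, while the same computation with $q=0$ gives $\Theta^1|_k\gamma=\Theta^1$. The function $y^{k/2}f\overline\phi$ has the multiplier of $\Theta^1$, so $\gamma$ multiplies $F^\psi\overline\phi$ by $e(16q^2/Q)\ne1$. The mean of $F^\psi\overline\phi$ over $\Gamma(NQ^2)\backslash\BH$ is unchanged by $\gamma$ and must vanish. This proves \eqref{eq:mean}.

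Fix a non-zero $U\in C_c^\infty((1,2))$ with $U\ge0$, and put $\widetilde U(w)=\int U(y)y^{-w}dy$. For $0<Y\le\frac12$, Mellin inversion gives
$$
I(u,Y):=\int_0^\infty u_1(y)e^{-2\pi y}U\Bigl(\frac yY\Bigr)\frac{dy}y=\frac1{2\pi i}\int_{(2)}\CM_1(u,w)\widetilde U(w)Y^{1-w}\,dw .
$$
Let $\Phi\ne0$ be the projection of $F^1$ to $\mathbb C\phi$. By \eqref{eq:whit},
$$
I(\Phi,Y)\sim CY^\delta\quad(Y\to0),\qquad C=C_1(\Phi)\widetilde U(s)\ne0 .
$$
Let $0\le\psi\le1$. By \eqref{eq:mean} and \eqref{eq:gap}, the spectral measure of $F^\psi-\mathbf E\psi\cdot\Phi$ is supported in $[\frac18,\infty)$. On the strip $\frac78\le\Re w\le2$ the distance from $w(1-w)$ to this set is bounded below, and $\Gamma_1(NQ^2)\backslash\BH$ has volume $O(Q^4)$. Lemma \ref{lem:cont} thus allows us to move the contour to $\Re w=\frac78$, and we get
\begin{equation}\label{eq:prog}
I(F^\psi,Y)=\mathbf E\psi\cdot I(\Phi,Y)+O\bigl(Q^2Y^{\frac18}\bigr).
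\end{equation}
On the other hand, \eqref{eq:Fh} with $h=1$ shows that
\begin{equation}\label{eq:K}
I(F^\psi,Y)=\sum_{m\in\BZ}\psi(m)\lambda(tm^2+1)K_Y(m),
\end{equation}
where
\begin{align*}
K_Y(m)&=\psi_0(m)m^\nu(tm^2+1)^{\frac{k-1}2}\int_0^\infty y^{\frac{k+\kappa}2}H_j(4\pi tm^2y)e^{-4\pi(tm^2+1)y}U\Bigl(\frac yY\Bigr)\frac{dy}y\\
&\ll Y^{\frac34}e^{-m^2Y}.
\end{align*}

We now sieve, using $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$. For squarefree $d$ let $\psi_d$ be the indicator function of the $m$ with $d^2\mid tm^2+1$. It vanishes identically unless $(d,N)=1$, because $t$ is even. It has period $d^2$ and mean $\varrho(d)/d^2$, where $\varrho$ is multiplicative and $\varrho(p)\le2$. In particular
$$
\mathfrak S=\prod_p\Bigl(1-\frac{\varrho(p)}{p^2}\Bigr)>0 .
$$
Put $D=Y^{-3\delta}$ and $M=Y^{-1/2}\log(1/Y)$. Since $\delta<\frac1{128}$, we have $D^5Y^{1/8}=o(Y^\delta)$, and \eqref{eq:prog} gives
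\begin{equation}\label{eq:small}
\sum_{d\le D}\mu(d)I(F^{\psi_d},Y)\sim\mathfrak SCY^\delta\qquad(Y\to0).
\end{equation}
When we insert \eqref{eq:K}, the terms with $|m|>M$ contribute $O(Y)$, because $\lambda(n)\ll n^{1/2}$ by \eqref{eq:ms}.

To complete the sum over $d$, we count the $m$ with $|m|\le M$ for which $d^2\mid tm^2+1$ with some squarefree $d>D$. The range $d\le M^{2/3}$ accounts for at most
$$
\sum_{D<d\le M^{2/3}}\mu^2(d)\varrho(d)\Bigl(\frac{2M}{d^2}+1\Bigr)\ll M^{o(1)}\Bigl(\frac MD+M^{\frac23}\Bigr)
$$
of them. If $d>M^{2/3}$, then $n'd^2-tm^2=1$ with $1\le n'\ll M^{2/3}$. For fixed $n'$ the numbers $d\sqrt{n'}+|m|\sqrt t$ determine $|m|$ and lie between $1$ and $O(M)$. The quotient $\zeta$ of any two of them satisfies $\zeta+\zeta^{-1}\in2\BZ$, so distinct ones differ by a factor of at least $2$. Each $n'$ therefore gives $O(\log M)$ values of $m$. As $D\le M^{1/3}$, there are $O(M^{1+o(1)}/D)$ values of $m$ in all. By the divisor bound, the Cauchy--Schwarz inequality and \eqref{eq:ms}, including the $d>D$ changes the sum over $|m|\le M$ by
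$$
\ll Y^{\frac34}M^{o(1)}\Bigl(\frac MD\Bigr)^{\frac12}\Bigl(\sum_{n\le tM^2+1}|\lambda(n)|^2\Bigr)^{\frac12}\ll Y^{\frac{3\delta}2-o(1)}=o(Y^\delta).
$$
Together with \eqref{eq:small} this yields
$$
\sum_{|m|\le M}\mu^2(tm^2+1)\lambda(tm^2+1)K_Y(m)\sim\mathfrak SCY^\delta .
$$
Given a large $X$, choose $Y$ so that $X=tM^2+1$. Since $K_Y(m)\ll Y^{3/4}$, we conclude that
$$
\sum_{m\ge0,\ tm^2+1\le X}\mu^2(tm^2+1)|\lambda(tm^2+1)|\gg Y^{\delta-\frac34}=X^{\frac34-\delta-o(1)} .
$$
As $\delta<\epsilon$, this proves (ii). If (i) failed, the same sum would be $O(X^{3/4-\epsilon})$, which contradicts the last display. The proof of Theorem \ref{thm:half} is complete.

\end{document}
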